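# Curvature bounds and weak-noise distortion of the mean limit cycle of nonlinear oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how noise constrains and changes the shape of the mean limit cycle of an oscillator in any dimension. Sheth, Bozovic and Levine proposed, from simulations, that sharp features require stiff dynamical control and that noise generically rounds a cycle. We prove the first proposal, as an explicit curvature bound that holds at every noise amplitude and is attained up to a logarithm. We then derive the leading distortion at weak noise, with a controlled error. It disproves the second proposal: every smooth distortion can occur, and noise sharpens an open set of oscillators. Finally, we show that the deterministic cycle of their generalized Hopf model is an exact circle, so that noise creates the features of its mean cycle.

## I. Introduction

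Many living systems oscillate by consuming energy. Hair bundles of the inner ear are a well-studied example [1], and their motion is strongly affected by thermal and molecular noise [2]. An experimenter who averages over many periods obtains a *mean limit cycle*, which need not agree with the cycle of the deterministic equations. Fitting a model to such data requires knowing how the two curves differ.

Sheth, Bozovic and Levine [3] simulated a Hopf oscillator with a modulated potential. They concluded that noise generically removes high-curvature features, an effect they named corner cutting. They located it where confinement is weak and the drive has a component normal to the cycle. They also suggested that any sharp feature surviving the noise signals a very stiff confining potential. Their analytic result estimates return times, and gives neither the displacement nor the curvature of the mean cycle.

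Other work describes the Gaussian fluctuations about a cycle [4–6] and the noise-induced shift of its frequency [7,8]. Those Gaussian fluctuations are centered on the deterministic cycle, so the distortion lies beyond that approximation. An effective cycle has also been defined through an eigenfunction of the backward Kolmogorov operator [9], but it is a different curve from the one obtained by averaging. We know of no earlier curvature bound or rigorous expansion for the mean cycle.

We provide both. The bound contains only numerical constants, statistics of the stationary state, and angular derivatives of the force. The expansion shows that weak noise can sharpen a cycle as readily as round it. All results are analytic.

Section II treats the regular Hopf oscillator. Section III presents the general results and applies them to the model of Ref. [3]. Section IV summarizes them, and the appendices contain the proofs.

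## II. Regular Hopf oscillator

We consider overdamped motion with white noise of amplitude $T$:

$$\dot{\mathbf X}=\mathbf f(\mathbf X)+\boldsymbol\eta,\qquad \langle\eta_i(t)\eta_j(0)\rangle=2T\delta_{ij}\delta(t).\tag{1}$$

In the plane we write $\mathbf f=-\nabla\phi_s+\nabla\times\boldsymbol\phi_v$. In polar coordinates the Hopf oscillator has

$$\phi_s=\tfrac b4H^2,\qquad \boldsymbol\phi_v=-\tfrac\omega2H\,\hat z,\qquad H=r^2-R_0^2,\qquad R_0^2=\mu/b.\tag{2}$$

The drive is divergence free and tangent to the level sets of $H$, so the stationary density is proportional to $e^{-\phi_s/T}$. This remains true for other choices of $H$, as in canonical-dissipative systems [10].

Here $r^2$ is a Gaussian variable of mean $R_0^2$ and variance $2T/b$, restricted to positive values. Expanding its square root gives the mean radius

$$R=R_0-\frac{T}{4\mu R_0}+O(T^2).\tag{3}$$

Even this symmetric oscillator is therefore displaced, although only slightly at the parameters of Ref. [3].

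## III. Generalized oscillators

### A. Model and mean limit cycle

Now let Eq. (1) hold in $d\ge2$ dimensions. We assume that $\mathbf f$ is smooth, that it and each of its derivatives grow at most polynomially, and that $\mathbf X\cdot\mathbf f\le c_1-c_2|\mathbf X|^2$ with $c_2>0$. There is then a unique stationary density $P$, which is smooth and positive [11]. We write $\langle\cdot\rangle$ for its averages and $\|\phi\|_s=\langle|\phi|^s\rangle^{1/s}$.

We use cylindrical coordinates, with angle $\theta$ and remaining coordinates $y=(r,X_3,\dots,X_d)$. A prime denotes $d/d\theta$, and an overbar denotes an average at fixed $\theta$. Define

$$p(\theta)=\int P\,r\,dy,\qquad m(\theta)=\bar y,\qquad R(\theta)=\bar r,\qquad \sigma^2(\theta)=\overline{|y-m|^2}.\tag{4}$$

The mean limit cycle is the curve $y=m(\theta)$, and $\kappa(\theta)$ denotes its curvature. This is the narrow-bin limit of the angular averaging of Ref. [3]. Those authors also split bins containing two peaks, whereas we keep one average per bin.

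Anisotropic and cross-correlated noise is included. A linear change of variables makes any constant, nonsingular noise covariance isotropic. It maps angular bins to angular bins and commutes with averaging, so all results hold in the new variables.

### B. Noise-induced limits on curvature

Let $\mathbf g_k$ be the vector field whose cylindrical components are the $k$th $\theta$-derivatives of those of $\mathbf f$. The field $\mathbf g_1$ measures the angular stiffness of the force. Axially symmetric forces, including a uniform drive of any strength, contribute nothing to it.

For an even integer $q\ge2$, set $a=\|r\|_{4q}$, $G_k=\|\mathbf g_k\|_{4q}$, and

$$K=5q\,\max\left\{1,\ \frac{aG_1}{T},\ \Big(\frac{aG_2}{T}\Big)^{2/3}\right\}.\tag{5}$$

Our first result, proved in Appendix A, is that *for every such force, every $T>0$ and every $\theta$,*

$$\boxed{\ \kappa\le\frac2R+\frac{2\sigma K}{R^2}\Big(\frac{K}{p^2}\Big)^{1/q}.\ }\tag{6}$$

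A root-mean-square version involves only the first derivative of the force:

$$\Big\langle\frac{|m''|^2}{S^2}\Big\rangle^{1/2}\le\frac{8\,\|\mathbf g_1\|_2}{T},\qquad S^2=\overline{r\max(r,R)\,|y-m|^2}.\tag{7}$$

For a thin bundle of trajectories $S\approx R\sigma$. The left side of Eq. (7) is determined by the stationary histogram alone. A measured sharp feature thus gives a lower bound on stiffness divided by noise amplitude, however complicated the model. This proves the connection between sharp features and tight control suggested in Ref. [3].

To see the scale of Eq. (6), choose $q\approx\ln(1/T)$. Consider any family of models with $aG_1=O(1)$ and $aG_2=O(T^{-1/2})$. Wherever $p$ and $R$ are bounded below and the width is thermal, $\sigma=O(\sqrt T)$, we obtain

$$\kappa\le C\,T^{-1/2}\ln(1/T)\tag{8}$$

for small $T$, uniformly over the family. Deterministic cycles have no uniform bound. Their curvature diverges as they approach a saddle loop, although the force and its derivatives stay bounded.

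The exponent in Eq. (8) is optimal. Appendix B constructs such a family with $\max\kappa\ge cT^{-1/2}$, which also attains Eq. (7) up to a constant factor. The deterministic cycle of every member is the unit circle. Noise can therefore create features essentially as sharp as the bound permits.

### C. Predicting the distortion at weak noise

Now fix $\mathbf f$. Suppose it has a linearly stable cycle $\Gamma$ with a dense basin of attraction. Suppose also that $\Gamma$ is a graph $y=y_0(\theta)$, with radius $r_0>0$, along which $\dot\theta>0$. With $u=y-y_0(\theta)$, expand the deterministic equations as

$$\dot\theta=\nu+\gamma\cdot u+O(|u|^2),\qquad \dot u=Au+\tfrac12B\!:\!uu^{\mathsf T}+O(|u|^3).\tag{9}$$

The coefficients are periodic in $\theta$. Here $A$ describes linear confinement, $B$ its anharmonicity, and $\gamma$ the shear.

Our second result, proved in Appendix C, is that

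$$m(\theta)=y_0(\theta)+T\delta(\theta)+O(T^2),\tag{10}$$

*and each $\theta$-derivative of the error is also $O(T^2)$, uniformly in $\theta$.* The displacement $\delta$ is the unique periodic solution of

$$\boxed{\ \nu\delta'=A\delta+\tfrac12B\!:\!\Sigma-\nu\Big(\frac{\Sigma\gamma}{\nu}\Big)'+\frac{\hat r}{r_0}-\frac{y_0''}{r_0^2}+2\nu\Big(\frac{y_0'}{\nu r_0^2}\Big)',\ }\tag{11}$$

where $\hat r=(1,0,\dots,0)$ and $\Sigma$ is the unique periodic solution of

$$\nu\Sigma'=A\Sigma+\Sigma A^{\mathsf T}+2\Big(\mathbb 1+\frac{y_0'y_0'^{\mathsf T}}{r_0^2}\Big).\tag{12}$$

Equation (12) is the familiar equation for the Gaussian covariance $T\Sigma$ [4–6], written for angular bins.

Equation (11) identifies three sources of distortion:

- The term in $B$ is the analog of thermal expansion, as anticipated in Ref. [3].
- The term in $\gamma$ arises because trajectories on opposite sides of the cycle cross a bin at different speeds.
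- The last three terms are geometric, and are akin to the curvature bias of principal curves [12].

For the Hopf oscillator, $A=-2\mu$, $B=-6bR_0$ and $\Sigma=1/(2\mu)$. Equation (11) gives $\delta=-1/(4\mu R_0)$, in agreement with Eq. (3).

These sources have no preferred sign. *Every smooth periodic function is the displacement $\delta$ of an oscillator with the same cycle, the same basin, and the same velocity and Jacobian on the cycle.*

To see this, add $c(\theta)|u|^2\chi(u/\epsilon)$ to $\dot y$, where $\chi$ is a smooth cutoff equal to one near zero. For small $\epsilon$, the quadratic Lyapunov function of $\Gamma$ given in Appendix C still decreases, so the basin is unchanged. The only change in Eqs. (11) and (12) is an added source $c\operatorname{tr}\Sigma$ in Eq. (11). Since $\operatorname{tr}\Sigma>0$, we can solve for $c$ given any desired $\delta$.

In the plane, adding $c(\theta)u^3\chi(u/\epsilon)$ to $\phi_s$ gives the same freedom. This leaves the drive and the transverse stiffness on $\Gamma$ unchanged. The two ingredients of the criterion of Ref. [3] therefore determine neither the sign nor the location of the distortion.

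It follows that rounding is not generic. Take a planar oscillator whose cycle has a single sharpest point and attracts everything except a linearly repelling fixed point. Choose $\delta$ to be a dilation plus a narrow bump at that point, with small slope and large second derivative. With the appropriate sign of the bump, both the length and the maximum curvature increase at order $T$.

These strict inequalities and the phase portrait persist under all sufficiently small smooth perturbations of $\mathbf f$ in a bounded region. Noise thus sharpens an open set of oscillators. Reversing $\delta$ gives an open set that it rounds.

### D. The generalized Hopf oscillator

The model of Ref. [3] adds $\alpha e^{-u^2}\cos n\theta$ to $\phi_s$ in Eq. (2), with $u=r-R_0$ and $\alpha>0$. Taking the force to point down the potential gradient, its deterministic equations are

$$\dot r=u\left[-br(r+R_0)+2\alpha e^{-u^2}\cos n\theta\right],\qquad \dot\theta=\omega+E(r)\sin n\theta,\tag{13}$$

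where $E=n\alpha e^{-u^2}/r^2$. The threshold drive of Ref. [3] is $\omega^\star=E(R_0)$. The parameters used there are $\mu=80$, $b=1$, $\alpha=2000$ and $n=4$, so that $\omega^\star=100$.

The modulation is discontinuous at the origin, so we switch it off smoothly nearby. We assume that $\dot r>0$ for $0<r\le R_0/2$. This holds amply for the parameters above, since the modulation in that disk is at most $2000e^{-20}$.

Our third result, proved in Appendix D, is that *for $n\ge4$ and every $\omega>\omega^\star$, the circle $r=R_0$ is the only closed orbit surrounding the origin.* The deterministic cycle has no corners to cut.

On this circle,

$$\nu=\omega+\omega^\star\sin n\theta,\quad A=-2\mu+2\alpha\cos n\theta,\quad B=-6bR_0,\quad \gamma=-\frac{2\omega^\star}{R_0}\sin n\theta.\tag{14}$$

Since $d\ln\nu/dt=n\omega^\star\cos n\theta$, the linearized radial motion is exactly

$$u(t)=u(0)\,e^{-2\mu t}\left[\nu(t)/\nu(0)\right]^{2R_0^2/n^2}.\tag{15}$$

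The circle is stable, with Floquet exponent $-2\mu$. Between its slowest and fastest points, however, a perturbation is multiplied by

$$\Big(\frac{\omega+\omega^\star}{\omega-\omega^\star}\Big)^{2R_0^2/n^2}\exp\Big(-\frac{2\pi\mu}{n\sqrt{\omega^2-\omega^{\star2}}}\Big).\tag{16}$$

This factor is about $1.5\times10^{19}$ at $\omega=101$ and $3\times10^4$ at $\omega=200$. Reference [3] reports a lobed noiseless cycle at the first value and a nearly circular one at the second. Amplified round-off or truncation error would account for both observations, although we have not examined the simulations.

The expansion (10) applies when $\omega>\omega^\dagger=\max_{r\ge R_0/2}E$. For the parameters above $\omega^\dagger<101.4$. It gives

$$\kappa=\frac1{R_0}-\frac{T}{R_0^2}(\delta+\delta'')+O(T^2).\tag{17}$$

Appendix D shows that $\delta+\delta''$ is never constant. Weak noise therefore turns the circle into a curve of nonuniform curvature.

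## IV. Summary

Noise imposes a universal ceiling on the curvature of the mean limit cycle, given by Eqs. (6) and (7). At bounded stiffness and thermal width, the ceiling scales as $T^{-1/2}$ up to a logarithm. Below it, noise can round a cycle, as seen for the hair bundle model of Ref. [3], or sharpen it. Equation (11) decides which happens at weak noise.

For parameter fitting, one can compare data with $y_0+T\delta$ instead of $y_0$. This reduces the systematic error of the predicted curve from $O(T)$ to $O(T^2)$, at the cost of solving two linear periodic equations. Equation (7) provides a separate test that any candidate model must pass.

The error constant in Eq. (10) depends on the model, and strong transient amplification can make its useful range of $T$ very small. Equations (6) and (7) have no such restriction. We have not determined whether the logarithm in Eq. (8) is necessary, and we have not treated colored, multiplicative or degenerate noise.

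## Appendix A: Derivation of the curvature bounds

Let $\mathcal L=\mathbf f\cdot\nabla+T\nabla^2$. Applying $\langle\mathcal L\phi\rangle=0$ to $\phi=|\mathbf X|^s$, with $s\ge2$, gives

$$c_2\|\mathbf X\|_s^2\le c_1+(d+s-2)T.\tag{A1}$$

Harnack's inequality and interior elliptic estimates, on balls whose radius is an inverse power of $1+|\mathbf X|$, bound each derivative of $P$ by a polynomial times $P$. This justifies the integrations by parts below.

**Energy inequality.** Define

$$w_k=\frac{\partial_\theta^kP}{P},\qquad \mathbf h_k=\sum_{j=1}^k\binom kj\mathbf g_jw_{k-j}.$$

The current $\mathbf J=\mathbf fP-T\nabla P$ is divergence free. Rotations commute with the gradient and divergence, so differentiating $k$ times in $\theta$ gives

$$\nabla\cdot\left(w_k\mathbf J+P\mathbf h_k-TP\nabla w_k\right)=0.$$

Multiply by $w_k^{s-1}$, with $s\ge2$ even, and integrate. The current term is proportional to $\int\mathbf J\cdot\nabla w_k^s=0$. Hence $T\langle w_k^{s-2}|\nabla w_k|^2\rangle=\langle w_k^{s-2}\mathbf h_k\cdot\nabla w_k\rangle$, and Cauchy–Schwarz yields

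$$T^2\langle w_k^{s-2}|\nabla w_k|^2\rangle\le\langle w_k^{s-2}|\mathbf h_k|^2\rangle.\tag{A2}$$

The case $k=1$, $s=2$ is an infinitesimal form of the comparison of stationary densities in Ref. [13]. For translations, related bounds on the first logarithmic derivative follow from shift Harnack inequalities [14,15].

Since $|\partial_\theta w_k|\le r|\nabla w_k|$, Eq. (A2) and Hölder's inequality give, for any $\phi$,

$$\langle w_k^{s-2}|\phi\,\partial_\theta w_k|\rangle\le T^{-1}\|w_k\|_s^{s-2}\,\|r\phi\|_s\,\|\mathbf h_k\|_s.\tag{A3}$$

Integration by parts in $\theta$ gives $\langle w_k^s\rangle=-(s-1)\langle w_k^{s-2}w_{k-1}\partial_\theta w_k\rangle$. Therefore

$$\|w_k\|_s^2\le\frac sT\,\|rw_{k-1}\|_s\,\|\mathbf h_k\|_s.\tag{A4}$$

**Pointwise bound.** Put $\Lambda=\sqrt K$. Equation (A4) with $k=1$ and $s=4q$ gives $\|w_1\|_{4q}\le\Lambda$. Since $\mathbf h_2=2\mathbf g_1w_1+\mathbf g_2$,

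$$\frac aT\|\mathbf h_2\|_{2q}\le\Lambda^3\Big[\frac2{5q}+\frac1{(5q)^{3/2}}\Big]\le\frac{\Lambda^3}{2q}.$$

Using Eq. (A4) again with $k=2$ and $s=2q$, we have for both $k=1$ and $k=2$

$$\|w_k\|_{2q}\le\Lambda^k,\qquad \frac aT\|\mathbf h_k\|_{2q}\le\frac{\Lambda^{k+1}}{2q}.$$

Consider the periodic function $Y=p\,\overline{w_k^q}$. Its integral is at most $\Lambda^{kq}$. By Eq. (A3) with $s=q$ and $\phi=w_k$,

$$\oint|Y'|\,d\theta\le q\langle w_k^{q-2}|w_k\partial_\theta w_k|\rangle+\langle w_k^q|w_1|\rangle\le\tfrac32\Lambda^{kq+1}.$$

A periodic function exceeds its mean by at most half its total variation. As $\Lambda\ge1$, this gives $Y\le\Lambda^{kq+1}$. Similarly, $\oint|p'|\,d\theta\le\Lambda$ gives $p\le\Lambda$. Jensen's inequality now shows that

$$\overline{w_1^2}\le K(K/p^2)^{1/q},\qquad \big(\overline{w_2^2}\big)^{1/2}\le K(K/p^2)^{1/q}.\tag{A5}$$

Differentiating $pm=\int yP\,r\,dy$ gives

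$$m'=\overline{(y-m)w_1},\qquad m''=\overline{(y-m)w_2}-2\bar w_1m'.\tag{A6}$$

We have $|m'|\le\sigma(\overline{w_1^2}-\bar w_1^2)^{1/2}$, so $2|\bar w_1m'|\le\sigma\overline{w_1^2}$. Equation (A5) then yields $|m''|\le2\sigma K(K/p^2)^{1/q}$.

The first two $\theta$-derivatives of the mean curve in $\mathbb R^d$ are $m'+R\hat\theta$ and $m''+2R'\hat\theta-R\hat r$. Curvature is at most the length of the second divided by the squared length of the first. Thus $\kappa\le2/R+|m''|/R^2$, which proves Eq. (6).

**Mean-square bound.** Let $D=\|r^{-1}\partial_\theta w_1\|_2$. Equation (A2) gives $D\le\|\mathbf g_1\|_2/T$. An integration by parts familiar from the study of Fisher information [16] gives

$$\langle w_1^4/r^2\rangle=-3\langle w_1^2\,\partial_\theta w_1/r^2\rangle,$$

so $\|w_1^2/r\|_2\le3D$. Since $w_2=\partial_\theta w_1+w_1^2$, the same identity gives

$$\|w_2/r\|_2^2=D^2+\tfrac13\|w_1^2/r\|_2^2\le4D^2.$$

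Cauchy–Schwarz gives $\bar w_1^2\le R\,\overline{w_1^2/r}$ and $|m'|^2\le\overline{r|y-m|^2}\;\overline{w_1^2/r}$. Equation (A6) then implies

$$|m''|/S\le\big(\overline{w_2^2/r^2}\big)^{1/2}+2\,\overline{w_1^2/r}.$$

The root mean square of the right side is at most $2D+6D$, which proves Eq. (7).

## Appendix B: Oscillators that attain the bounds

Let $n$ be a large integer, and set $T=n^{-2}$, $\omega=1/n$, $b=1$ and $\xi=n(r^2-1)$. In Eq. (2), replace $H$ by

$$H=\frac1n\left[\xi+\epsilon\psi(\xi)\cos n\theta\right].$$

Here $\psi\ge0$ is a nonzero smooth function supported in $[1,2]$, and $\epsilon$ is small and fixed. Then $\partial_rH>0$ for $r>0$, and without noise $\dot H=-H|\nabla H|^2/2$. The unit circle therefore attracts every point except the origin.

The force is axially symmetric outside the shell $1\le\xi\le2$. Inside the shell it is $O(1/n)$, and each angular derivative contributes a factor $n$. Thus $G_1=O(1)$ and $G_2=O(n)$. By Eq. (A1), $a=O(1)$ for $q\approx\ln(1/T)$.

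Since $r\,dr=d\xi/(2n)$, the stationary weight of $\xi>-n$ at $\varphi=n\theta$ is proportional to $\exp[-(\xi+\epsilon\psi\cos\varphi)^2/4]$. Hence $p$, $n\sigma$ and $nS$ are bounded above and below by positive constants.

The mean of $\xi$ under this weight, extended to the whole line, is

$$\Xi(\varphi)=-\frac{\epsilon\cos\varphi}{4\sqrt\pi}\int\xi^2\psi(\xi)e^{-\xi^2/4}d\xi+O(\epsilon^2),$$

which is independent of $n$ and not constant. Expanding $r=\sqrt{1+\xi/n}$ gives $R=1+\Xi/(2n)+O(n^{-2})$, with the same error after differentiation in $\varphi$. Therefore

$$R'=O(1),\qquad R''=\frac n2\frac{d^2\Xi}{d\varphi^2}+O(1).$$

It follows that $\max\kappa\ge cn=cT^{-1/2}$, and that both sides of Eq. (7) are of order $n^2$.

## Appendix C: Derivation of the weak-noise expansion

Constants here may depend on $\mathbf f$, but not on $T\le1$.

**Localization.** We use two standard large-deviation estimates [17].

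1. For each neighborhood $U$ of an asymptotically stable compact set, there are a smaller neighborhood $U'$ and $c>0$ such that paths starting in $U'$ remain in $U$ until time $e^{c/T}$, except with exponentially small probability.
2. The probability of closely following a path of action $s$ over a bounded time is at least $e^{-(s+o(1))/T}$, uniformly over bounded starting points and actions.

By Eq. (A1) with $s\approx1/T$, the stationary process starts in a fixed ball except with exponentially small probability. The first estimate applies both to a large ball and to $\Gamma$, and we take a common $c$.

Because the basin is dense, each point of a ball can be joined to the neighborhood $U'$ of $\Gamma$ with action below $c/2$. By compactness, the time required is bounded. The process makes of order $e^{c/T}$ such attempts before time $e^{c/T}$, so at that time it lies in $U$ except with exponentially small probability. By stationarity, the mass outside any neighborhood of $\Gamma$ is exponentially small.

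Let $\Pi$ be the positive periodic solution of $\nu\Pi'+A^{\mathsf T}\Pi+\Pi A=-\mathbb 1$. Then $V=u^{\mathsf T}\Pi u$ is a Lyapunov function in a thin tube around $\Gamma$, where $\mathcal LV^N\le-cV^N+CTV^{N-1}$. Let $\chi(u)$ be a cutoff supported in this tube and equal to one near $\Gamma$. From $\langle\mathcal L(\chi V^N)\rangle=0$, induction gives $\langle\chi V^N\rangle=O(T^N)$.

**A preliminary bound.** Write $[\phi]=p\bar\phi$. Let $\mathcal I_k$ consist of the smooth, $T$-independent functions supported in the tube that are $O(|u|^k)$. For $k<0$, set $\mathcal I_k=\mathcal I_0$. Localization gives $\|\phi\|_2=O(T^{k/2})$ for $\phi\in\mathcal I_k$.

Equations (A1) and (A4) give $\|w_l\|_s=O(T^{-l/2})$ for all $s$, by induction on $l$. Also,

$$[\phi]^{(j)}=\sum_l\binom jl\left[w_l\,\partial_\theta^{j-l}\phi\right].$$

For $\phi\in\mathcal I_k$, Cauchy–Schwarz bounds the integral of the absolute value of this expression by $O(T^{(k-j)/2})$. Using one more derivative to control the supremum, we obtain the case $i=0$ of

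$$\|[\phi]\|_{C^j}=O\big(T^{\lceil k/2\rceil}+T^{(k-j-1+i)/2}\big),\qquad \phi\in\mathcal I_k,\quad k\ge0,\quad j\ge1.\tag{C1}$$

The same argument shows that $[1-\chi]$ and $[(1-\chi)u]$ are smaller than every power of $T$ in each $C^j$ norm.

**Improving the bound.** Let $\Omega=f_\theta/r$. Applying stationarity to $\phi$ times an arbitrary function of $\theta$ gives the exact identity

$$[\Omega\phi]'=[\mathcal L\phi]-2T[r^{-2}\partial_\theta\phi]'+T[r^{-2}\phi]''.\tag{C2}$$

For the moments $M_k=[\chi u^{\otimes k}]$, it takes the form

$$(\nu M_k)'-A_kM_k=[\mathcal I_{k+1}]+[\mathcal I_{k+1}]'+T\big([\mathcal I_{k-2}]+[\mathcal I_{k-1}]'+[\mathcal I_k]''\big).\tag{C3}$$

Each $\mathcal I_l$ stands for some member of that class, and $A_k$ is the sum of the actions of $A$ on the $k$ tensor indices.

For $k\ge1$, the Floquet multipliers of the left side are products of $k$ stable multipliers of $\Gamma$. Hence $\|M_k\|_{C^j}$ is at most a constant times the $C^{j-1}$ norm of the right side. For $k=0$ the same holds with an added constant, because $0\le\oint M_0\,d\theta\le1$.

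Assume Eq. (C1) for some $i$ and all $j,k$. We prove it for $i+1$, working upward in $k$. Every term on the right of Eq. (C3), other than $T[\mathcal I_{k-2}]$, is directly bounded by

$$O\big(T^{\lceil k/2\rceil}+T^{(k-j+i)/2}\big).$$

That remaining term obeys the same bound. For $k=0,1$ this follows from the hypothesis, and for $k\ge2$ from the improvement already obtained at $k-2$.

Any $\phi\in\mathcal I_k$ is a contraction of $\chi u^{\otimes k}$ with a smooth function of $\theta$, plus a member of $\mathcal I_{k+1}$. This completes the induction. Taking $i$ large gives

$$\|[\phi]\|_{C^j}=O(T^{\lceil k/2\rceil}),\qquad\phi\in\mathcal I_k.\tag{C4}$$

**The first three moments.** All errors below hold in every $C^j$ norm, by Eq. (C4).

For $k=0$, Eq. (C3) gives $(\nu M_0)'=O(T)$. Thus $p=p_0+O(T)$, with $p_0$ the normalized multiple of $1/\nu$.

For $k=2$, we use $\nabla^2(uu^{\mathsf T})=2(\mathbb 1+y_0'y_0'^{\mathsf T}/r_0^2)$ on $\Gamma$. Equation (C2) then gives $M_2=Tp_0\Sigma+O(T^2)$, with $\Sigma$ defined by Eq. (12).

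For $k=1$, we use $\partial_\theta u=-y_0'$ and $\nabla^2u=\hat r/r-y_0''/r^2$. Equation (C2) becomes

$$(\nu M_1+M_2\gamma)'=AM_1+\tfrac12B\!:\!M_2+Tp_0\Big(\frac{\hat r}{r_0}-\frac{y_0''}{r_0^2}\Big)+2T\Big(\frac{p_0y_0'}{r_0^2}\Big)'+O(T^2).$$

Since $\nu p_0$ is constant, its periodic solution is $M_1=Tp_0\delta+O(T^2)$, with $\delta$ defined by Eq. (11). Dividing by $p$ proves Eq. (10).

## Appendix D: Closed orbits and distortion of the generalized Hopf model

**Uniqueness of the cycle.** The circle $u=0$ is invariant under Eq. (13). Any other closed orbit lies on one side of it, within $r>R_0/2$. On that side choose $\zeta(r)>0$ with $d\ln\zeta/dr=-n^2/(2ur^2)$, and define

$$Q=\frac{2\alpha}n\zeta\sin n\theta-\omega\int^r\frac{\zeta e^{u^2}}u\,dr.$$

Then $\partial_\theta Q=2\alpha\zeta\cos n\theta$ and $\partial_rQ=-\zeta e^{u^2}\dot\theta/u$. Substituting Eq. (13) gives

$$\dot Q=W(r)\,\dot\theta,\qquad W=br(r+R_0)\,\zeta e^{u^2}>0.\tag{D1}$$

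Any such closed orbit must therefore satisfy $\oint W\,d\theta=0$.

For $\omega>\omega^\star$, backward motion requires $E>\omega^\star$, that is, $u^2<2\ln(R_0/r)$. This forces $u<0$ and $|u|r<2$. Within $r>R_0/2$, these two conditions define an interval adjacent to $R_0$. On that interval, for $n\ge4$,

$$\frac{d\ln W}{dr}>\frac1r-2|u|+\frac{n^2}{2|u|r^2}>\frac{n^2/4-3}{r}>0.\tag{D2}$$

Suppose the orbit surrounds the origin. It runs counterclockwise, since the ray $\theta=0$ can only be crossed forward. Almost every ray meets it transversally at finitely many points. Because the orbit is a simple curve, these crossings alternate in direction, and the outermost is forward.

Pair each backward crossing with the next crossing outward. By Eq. (D2), the forward member of each pair has the larger $W$. One forward crossing remains unpaired. Thus $\oint W\,d\theta>0$, a contradiction.

**Global attraction.** If $\omega>\omega^\dagger$, then $\dot\theta>0$ throughout $r\ge R_0/2$. That region contains no fixed point and, by Eq. (D1), no closed orbit except the circle. By the Poincaré–Bendixson theorem, the circle attracts every point except the origin, so Eq. (10) applies.

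Where $E>\omega^\star$, we have $\ln(E/\omega^\star)\le-u^2+2|u|/r\le1/r^2$. For $R_0^2=80$, the condition $|u|r<2$ implies $r>8.7$. Hence $\omega^\dagger<101.4$.

**Nonuniform curvature.** Suppose $\delta$ were constant. Using $\nu\Sigma'=2A\Sigma+2$ and Eq. (14) in Eq. (11) gives

$$\Sigma\,(3bR_0\nu+2\gamma A+\omega\gamma')=\nu\,(A\delta+1/R_0)-2\gamma.$$

The bracket on the left is a trigonometric polynomial in $n\theta$ of degree exactly two. The right side has degree at most two. Thus $\Sigma$ is a rational function of $e^{in\theta}$, bounded at zero and infinity.

By its differential equation, a pole of $\Sigma$ of order $j$ requires $\nu=0$ and $-j\nu'=2A$. The first condition gives $\cos^2n\theta=1-(\omega/\omega^\star)^2<0$. The second gives the real value $\cos n\theta=4\mu/(4\alpha+jn\omega^\star)$. These are incompatible, so $\Sigma$ has no poles and is constant. Then $A\Sigma=-1$, which is impossible because $A$ varies.

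Hence $\delta$ is not constant. It has period $2\pi/n$ and so contains no first harmonic. Therefore $\delta+\delta''$ is not constant either.
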